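\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Op}[1]{\mathcal{O}(p^{#1})}
\newcommand{\EK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pion and doubly charmed baryon scattering lengths at two loops with heavy diquark-antiquark symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $\pi\Xi_{cc}^{(*)}$ and $\pi\Omega_{cc}^{(*)}$ scattering lengths through $\Op5$ in two-flavor heavy baryon chiral perturbation theory, in the heavy diquark limit. Previous calculations stop at one loop and $\Op4$. A time-dependent chiral rotation removes all couplings of the external pions to the axial vertices and reduces the two-loop problem to six diagrams and the sigma term. We obtain the double and single chiral logarithms of the isovector amplitude and the complete $m_\pi^5$ term of the isoscalar amplitude in closed form. The latter has no contact term and contains the contribution $(1+2g^2)m_\pi^5/(48\pi^2F_\pi^6)$, which exceeds the $\Op3$ isoscalar loop at the physical pion mass. The known part of the fifth order adds about $0.01$~fm to the $[\pi\Xi_{cc}^{(*)}]^{(1/2)}$ scattering length, and about $0.2$~fm at $m_\pi\simeq300$~MeV. By heavy diquark-antiquark symmetry the same formulas hold for the $\bar D^{(*)}$ and $B^{(*)}$ mesons.
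\end{abstract}

\maketitle

\section{Introduction}

Since its observation of the $\Xi_{cc}^{++}$~\cite{LHCb1}, the LHCb Collaboration has completed the ground-state triplet of doubly charmed baryons, most recently with the $\Omega_{cc}^+$~\cite{LHCb2}. Their interaction with the Goldstone bosons is expected to shape the excited spectrum~\cite{Guo,Yan}. Lattice QCD has now given four of the scattering lengths at $m_\pi\simeq210$ and $300$~MeV~\cite{Yi}. To connect them with the physical point one needs their pion mass dependence and its truncation error.

When the two heavy quarks form a compact diquark, the light quark sees the same static color source as in a heavy antimeson. This is the heavy diquark-antiquark (HDA) symmetry~\cite{SW,HM}. Meng and Zhu combined it with heavy baryon chiral perturbation theory (HBChPT) and obtained the scattering lengths of the spin-$\frac12$ and spin-$\frac32$ baryons to $\Op3$~\cite{MZ}. A covariant calculation of the same order followed~\cite{LQY}. Huang, Lin and Zhu reached $\Op4$ for heavy mesons, without the axial coupling, and transferred the result to doubly heavy baryons~\cite{HLZ}. Wang and Guo fitted unitarized $\Op2$ amplitudes to the lattice data~\cite{WG}.

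The two-loop diagrams start at $\Op5$, and none of these works contains the full set. As far as we know, it has not been calculated for pion scattering on any baryon. The $\pi N$ scattering lengths are known to $\Op4$~\cite{BKM,FM}. Two-loop results for the nucleon concern its mass, sigma term and axial coupling~\cite{MB,Sch,BM,Liang}. For $\pi K$ scattering, the expansion of the two-loop amplitude in $m_\pi/m_K$ was begun in Ref.~\cite{KS}.

In this work we complete the $\Op5$ calculation for the three pion channels $[\pi\Xi_{cc}^{(*)}]^{(3/2)}$, $[\pi\Xi_{cc}^{(*)}]^{(1/2)}$ and $[\pi\Omega_{cc}^{(*)}]^{(1)}$. We take the isospin and heavy diquark limits and use two flavors, so that no expansion in the strange quark mass is made. The kaon and $\eta$ channels are not treated. Our method rests on an old idea of current algebra, which expresses the amplitude through the sigma term and a correlator of axial currents~\cite{FF,BPP,YZ}. We put it in a diagrammatic form that can be evaluated analytically at two loops.

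Section~\ref{sec:T} contains the Lagrangians and the threshold $T$-matrices, which are derived in Sec.~\ref{sec:der}. Their size and the checks are discussed in Sec.~\ref{sec:num}, and Sec.~\ref{sec:con} concludes. The integrals are evaluated in Appendixes~\ref{app:A} and~\ref{app:B}.

\section{$T$-matrices at threshold}\label{sec:T}

We use $T=4\pi(1+m_\pi/m_B)\,a$, with $a>0$ for weak attraction. The pion field is $u^2=\sigma+i\tau\cdot\pi$, where $\sigma=\sqrt{1-\pi^2}$ and $\pi=\xi/F$. With the four-vectors $U=(\sigma,\pi)$ and $\chi=(m^2,0)$, the mesonic Lagrangian is~\cite{GL}
\begin{equation}
\mathcal L_\pi=\frac{F^2}{2}(\nabla_\mu U)^2+F^2\chi\cdot U+l_1(\nabla_\mu U\cdot\nabla^\mu U)^2+l_2(\nabla_\mu U\cdot\nabla_\nu U)^2+l_3(\chi\cdot U)^2+l_4\nabla_\mu\chi\cdot\nabla^\mu U .\label{Lpi}
\end{equation}
In the heavy diquark limit the diquark spin is a spectator~\cite{HM,MZ}. The $\Xi_{cc}$ and $\Xi_{cc}^*$ are then described by one static field $\psi$ with light spin $\frac12$ and isospin $\frac12$. Kaons and excited baryons are absorbed in the low energy constants (LECs). We define $u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$, $D_\mu=\partial_\mu+\frac12(u^\dagger\partial_\mu u+u\partial_\mu u^\dagger)$ and $\chi_\pm=m^2(u^{\dagger2}\pm u^2)$. The Lagrangians are
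\begin{align}
\mathcal L^{(1)}&=\psi^\dagger\{iD_0+g\,S\cdot u\}\psi,\\
\mathcal L^{(2)}&=\psi^\dagger\{c_1{\rm Tr}\chi_++c_2u_0^2+c_3\,u\cdot u\}\psi,\\
\mathcal L^{(3)}&=\psi^\dagger\big\{ib_1[u_\mu,[D_0,u^\mu]]+ib_2[u_\mu,[D^\mu,u_0]]+ib_3[u_0,[D_0,u_0]]+b_6[\chi_-,u_0]\nonumber\\
&\quad+b_{11}S\cdot u\,{\rm Tr}(u\cdot u)+b_{12}u_\mu{\rm Tr}(u^\mu S\cdot u)+b_{13}S\cdot u\,{\rm Tr}\,u_0^2+b_{14}u_0{\rm Tr}(u_0S\cdot u)\nonumber\\
&\quad+b_{17}S\cdot u\,{\rm Tr}\chi_++ib_{19}[S\cdot D,\chi_-]\big\}\psi .
\end{align}
Here $S^\mu$ is the light spin and $g$ is the $D^*D\pi$ coupling. The operators are those of the complete static basis of Ref.~\cite{EM}. We have left out the terms with field strengths or antisymmetrized spatial indices, which do not contribute at threshold to this order. We need the combinations
\begin{equation}
b_T=b_1+b_2+b_3,\quad \kappa=8(b_T+2b_6),\quad b_A=b_{11}+b_{13}+\tfrac13(b_{12}+b_{14}),\quad b_g=4b_{17}-2b_{19}.
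\end{equation}

We work in $D=d+1=4-2\ep$ dimensions, with $l_i=l_i^r+\gamma_i\lambda$ and $b_i=b_i^r+\beta_i\lambda/F^2$. The usual subtraction constants are absorbed in the scale $\mu$, so that $\lambda=-1/(32\pi^2\ep)$. For the form~\eqref{Lpi}, Refs.~\cite{GL,EM} give\footnote{Graphs made of five axial vertices do not depend on $u_0$, so $\beta_A$ has no $g^5$ term. The table in the arXiv version of Ref.~\cite{EM} respects this if the last term of $\beta_{12}$ is read with a minus sign. Our calculation determines $\beta_6$ and $\beta_A$ independently.}
\begin{equation}
\gamma_{1,2,3,4}=\tfrac13,\tfrac23,-\tfrac12,2,\qquad \beta_\kappa=0,\qquad\beta_g=4g^3,\qquad \beta_6=-\tfrac5{24}(1-g^2),\qquad\beta_A=-\tfrac43g(1-g^2).\label{beta}
\end{equation}
We abbreviate
\begin{equation}
x=\frac{m_\pi^2}{(4\pi F_\pi)^2},\qquad L=\ln\frac{m_\pi^2}{\mu^2},\qquad\hat l_i=16\pi^2l_i^r,\qquad\hat b_i=(4\pi F)^2b_i^r,\qquad\hat\kappa=(4\pi F)^2\kappa,
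\end{equation}
where $m_\pi$ and $F_\pi$ are the physical quantities at the given quark mass. The physical pseudovector coupling of the pion to $\psi$ has the standard one-loop form
\begin{equation}
f=\frac gF\Big[1+\frac{b_g^r}{g}m_\pi^2-g^2x(2L+1)\Big].\label{f}
\end{equation}

\subsection{$\pi\Xi_{cc}^{(*)}$ scattering}

We write $T^{ba}=\delta^{ba}T^++\Lambda^{ba}T^-$ with $\Lambda^{ba}=\frac12[\tau^b,\tau^a]$. For both baryon spins,
\begin{equation}
T^{(3/2)}=T^+-T^-,\qquad T^{(1/2)}=T^++2T^-.
\end{equation}
Our main result is the following, where the superscript of a bracket gives its chiral order:
\begin{align}
T^-&=\Big[\frac{m_\pi}{2F_\pi^2}\Big]^{(1)}+\Big[\frac{m_\pi}{2F_\pi^2}\Big(\kappa m_\pi^2+2x(1+\hat l_4-L)\Big)\Big]^{(3)}
+\Big[\frac{m_\pi x^2}{2F_\pi^2}\Big(\frac{31+5g^2}{6}L^2-W_-L+r\Big)\Big]^{(5)},\label{Tm}\\
T^+&=\Big[\frac{2(c_2+c_3-2c_1)m_\pi^2}{F_\pi^2}\Big]^{(2)}+\Big[\frac{3f^2m_\pi^3}{64\pi F_\pi^2}\Big]^{(3)}+\Big[\frac{m_\pi^2x}{F_\pi^2}\Big(\big(6c_1-\tfrac72c_2-2c_3\big)L+e\Big)\Big]^{(4)}\nonumber\\
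&\quad+\Big[\frac{(1+2g^2)m_\pi^5}{48\pi^2F_\pi^6}+\frac{3g^2m_\pi^3x}{64\pi F_\pi^4}W_+\Big]^{(5)},\label{Tp}
\end{align}
with
\begin{align}
W_-&=\frac{29}{12}+\Big(\frac{167}{36}+\frac{10\pi^2}{3}\Big)g^2+12\hat l_4+(4+3g^2)\hat\kappa+16\hat b_6,\\
W_+&=\Big(\frac{311}{18}-\frac83g^2\Big)L+\frac{1070}{9}\EK-\frac{4774}{27}\EE+\frac{1199}{54}-4g^2
-40\hat l_1-\frac{40}3\hat l_2-10\hat l_3+2\hat l_4+\frac{16\hat b_A-4\hat b_g}{g}.
\end{align}
Here $\EK=1.685750\ldots$ and $\EE=1.467462\ldots$ are the complete elliptic integrals of modulus $k=\frac12$. The mass-independent constants $e(\mu)$ and $r(\mu)$ are the $\Op4$ and $\Op5$ contact couplings, defined to include all analytic terms of their order. By crossing symmetry, contact terms give only odd powers of $m_\pi$ in $T^-$ and only even powers in $T^+$. The fifth order of $T^+$ is therefore fixed by LECs of lower order.

The $\Op5$ brackets are new. The lower orders reproduce the static $\pi N$ results~\cite{BKM,FM}, and the $\Op3$ loops equal the pion loops of Ref.~\cite{MZ} at vanishing mass splitting.

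\subsection{$\pi\Omega_{cc}^{(*)}$ scattering}

An isosinglet has neither a Weinberg-Tomozawa (WT) vertex nor a one-pion vertex. Only the diagrams without these vertices survive, and
\begin{equation}
T^{(1)}_{\pi\Omega}=\Big[\frac{2(c_2'+c_3'-2c_1')m_\pi^2}{F_\pi^2}\Big]^{(2)}+[0]^{(3)}+\Big[\frac{m_\pi^2x}{F_\pi^2}\Big(\big(6c_1'-\tfrac72c_2'-2c_3'\big)L+e'\Big)\Big]^{(4)}+[0]^{(5)},\label{TO}
\end{equation}
where the primed LECs belong to the $\Omega_{cc}^{(*)}$.

\section{Rotated chiral Lagrangian and loop diagrams}\label{sec:der}

Through $\Op5$ we need the two-loop diagrams with leading vertices. We also need the one-loop diagrams with one vertex from $\mathcal L^{(3)}$, one $l_i$ vertex, or up to two vertices from $\mathcal L^{(2)}$. We set $m_\pi=1$ and $E=\sqrt{k^2+1}$, and write $\int_3=\int d^dk/(2\pi)^d$ and $\int_k=\int_3 1/(2E)$. The one-loop integrals are
\begin{equation}
\Delta=\int_k1=-\frac{e^{-\ep L}}{16\pi^2\ep},\qquad I=\int_3\frac1{E^2}=-\frac1{4\pi}+\mathcal O(\ep),\qquad G(\omega)=\int_k\frac1{E-\omega},
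\end{equation}
and we put $\Delta'=\Delta/F^2$. Since $\int_kE/k^2$ is scaleless,
\begin{equation}
G(1)=-G(-1)=\int_k\frac1{k^2}=-\rho\Delta,\qquad\rho=\frac{d-1}{d-2}=2+2\ep+\dots\label{G}
\end{equation}

\subsection{The rotation}

We substitute $u^2\to Ru^2R$ with $R=\exp[i\tau\cdot\theta(t)/2]$. By local chiral invariance this amounts to an axial field $\dot\theta$ and a vector field $\propto\theta\times\dot\theta$, both with only a time component, together with $\chi=m^2(1-\theta^2/2,-\theta)$. The field strengths vanish and $S\cdot u$ is unchanged. Through second order in $\theta$ the leading Lagrangian changes by
\begin{align}
\delta L={}&\dot\theta\cdot\Big[F^2\!\int\! d^dx\,(\sigma\dot\pi-\pi\dot\sigma)-\tfrac12\tau\times\pi(\bm 0)\Big]-F^2m^2\,\theta\cdot\!\int\! d^dx\,\pi\nonumber\\
&+\frac{F^2}2\int\! d^dx\,\big[\dot\theta^2\sigma^2+(\dot\theta\cdot\pi)^2-m^2\theta^2\sigma\big]-\tfrac12(\theta\times\dot\theta)\cdot\bm I_{\rm tot}.\label{dL}
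\end{align}
The last term holds for the full Lagrangian. It receives no corrections because the total isospin $\bm I_{\rm tot}$ is conserved.

The angle $\theta$ can serve as the external pion field. To see this, consider the one-particle irreducible (1PI) action of the homogeneous mode $\bar\pi$ in the one-baryon state. The substitution is a change of variables, so the value of this action at its stationary point does not depend on $\theta$. The original field $\pi+\theta\sigma+\dots$ has zero expectation value, so the stationary point is $\bar\pi=-\av\sigma\theta$. To second order the action thus depends only on $\bar\pi+\av\sigma\theta$. The 1PI two-point functions of $\theta$ and $\bar\pi$ are proportional, and after normalization they give the same amplitude.

Bulk terms linear in $\xi$, including those produced by self-contractions, occur only in reducible graphs. The remaining linear vertex is $\dot\theta^a(Y^a-\frac12X^a)/F$, with
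\begin{equation}
X^a=\epsilon^{ajc}\tau^j\xi^c(\bm0),\qquad Y^a=\int d^dx\,\big(\xi^a\,\xi\cdot\dot\xi-\tfrac12\xi^2\dot\xi^a\big).
\end{equation}
With $t$ now the Euclidean time and $\omega\to1$, we obtain
\begin{equation}
T=\frac Z{F^2}\Big[\frac\Lambda2+\mathcal Q+\frac{C}{F^2}+\dots\Big],\qquad C^{ba}=\int dt\,e^{\omega t}\big\langle{\rm T}\,(Y-\tfrac12X)^b(t)\,(Y-\tfrac12X)^a(0)\big\rangle_{\rm 1PI}.\label{master}
\end{equation}
Here $\frac12\mathcal Q\theta^2$ is the baryon expectation value of all isospin-symmetric vertices quadratic in $\theta$. The dots stand for the isovector vertices of $\mathcal L^{(3)}$, which are treated in Sec.~\ref{sec:m}. The linear vertex of $\mathcal L^{(2)}$ is proportional to $\theta\cdot\xi(\bm0)$ and commutes with all baryon operators. Its one-loop contractions with itself and with $X$ contain $G(1)+G(-1)$ and vanish.

The factor $Z$ follows from the vacuum action $\frac12F^2\theta(\omega^2\mathcal K-\mathcal K_0)\theta$. The $\xi$ propagator has the residue $1-\Delta'$, and one finds
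\begin{align}
\mathcal K&=1-2\Delta'+2\Delta'^2+\frac{\Sigma(\omega^2)}{F^4}+\frac{2\Delta'}{F^2}\Big[\Big(6+\frac4D\Big)l_1+\Big(2+\frac8D\Big)l_2\Big],\nonumber\\
\mathcal K_0&=m^2\av\sigma+\frac{2l_3m^4}{F^2}(1-4\Delta'),\qquad\av\sigma=1-\tfrac32\Delta'-\tfrac38\Delta'^2,\label{K}
\end{align}
where $\Sigma$ is the sunset graph $\av{YY}$. On shell, $\mathcal K=\mathcal K_0$ and $Z^{-1}=\mathcal K+\Sigma'/F^4$, with $\Sigma'=d\Sigma/d\omega^2$. An external axial field enters as a shift of $\dot\theta$ and through $l_4$, so $F_\pi=\sqrt Z\,(F\mathcal K+l_4m^2\av\sigma/F)$. To the accuracy needed,
\begin{equation}
\frac Z{F^2}=\frac1{F_\pi^2}\Big(1+\frac{2l_4}{F^2}-\frac{2\Sigma'}{F^4}\Big),\qquad\frac1{F^2}=\frac1{F_\pi^2}\Big(1-2\Delta'+\frac{2l_4}{F^2}\Big),\qquad m^2=1-\frac{\Delta'}2-\frac{2l_3}{F^2}.\label{Z}
\end{equation}
Tree terms of two-loop order are omitted here and below, since they only shift $r$.

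\subsection{The six diagrams}

We treat $\Lambda$ as a matrix in the pion and baryon indices, so that $\Lambda^2=2+\Lambda$. Crossing (cr.) means $\omega\to-\omega$ and $\Lambda\to-\Lambda$. At one loop,
\begin{equation}
C=\tfrac14(2+\Lambda)G(\omega)+{\rm cr.}=-\tfrac12\rho\Delta\,\Lambda .
\end{equation}
This is multiplied by the residue $1-\Delta'$. The other two-loop graphs are $\av{XX}$, $\av{XY}$ and $\av{YY}$, each with either one WT vertex $-\tau\cdot(\xi\times\dot\xi)/(4F^2)$ or two axial vertices. We call their contributions to $F^2C$ (a),(b); (c),(d); and (e),(f), respectively.

In (a), a WT vertex between the two $X$'s has the isospin factor $\Lambda^3=2+3\Lambda$. If it comes before or after both, the factor is $2-\Lambda$. In (b) the axial vertices contract with each other, because $X$ emits only $S$ waves. After the baryon self-energy factor $3\Lambda^2$ is subtracted, an axial loop spanning both $X$'s has the factor $-4\Lambda$, and one spanning a single $X$ has $-4(2+\Lambda)$. The time integrals are $[E_2^2(E_1+E_2-\omega)]^{-1}$ and $[E_2(E_1-\omega)(E_1+E_2-\omega)]^{-1}$. Using $\int_kk^2/E^2=d\Delta$, we get
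\begin{align}
C_a&=\frac1{16}\int_{k_1}\!\int_{k_2}\Big[\frac{(2+3\Lambda)(E_1+E_2)}{(E_1-\omega)(E_2-\omega)}+\frac{2(2-\Lambda)(E_2-E_1)}{(E_1-\omega)(E_1+E_2)}\Big]+{\rm cr.},\label{Ca}\\
C_b&=\frac{g^2}4\Big[(4+\Lambda)\int_{k_1}\!\int_{k_2}\frac{1-E_2^{-2}}{E_1+E_2-\omega}-2(2+\Lambda)\,d\Delta\,G(\omega)\Big]+{\rm cr.}
\end{align}

For the graphs with $Y$ we use Euclidean momenta $(p_i,\bm k_i)$, with $\sum\bm k_i=0$ and $\sum p_i=P$. We continue from real $P$ to $P=-i$. Let $\D_i=p_i^2+E_i^2$, $q=p_2+p_3$, $y_i=2p_i-P$ and $\hat\delta=2\pi\delta$. The incoming $Y$ vertex is
\begin{equation}
V^{a;cmn}=y_1\delta^{ac}\delta^{mn}+y_2\delta^{am}\delta^{cn}+y_3\delta^{an}\delta^{cm},
\end{equation}
and the outgoing one is $-V$.

In (c) and (d), line 1 ends on $X^b$, and the two cross terms of Eq.~\eqref{master} combine to $-\av{X^bY^a}$. The WT vertex turns $V$ into $(p_2-p_3)^2\epsilon^{kac}\tau^k/(4F^2)$. We then use ${\rm T}[\tau^j\tau^k]=\delta^{jk}+i\epsilon^{jkl}\tau^ls_{12}$, where $s_{ij}={\rm sgn}(t_i-t_j)$. Two axial vertices give $-g^2\bm k_2\cdot\bm k_3/(8F^2)$ times
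\begin{align}
\epsilon^{bjc}V^{a;cmn}\,{\rm T}[\tau^j\tau^m\tau^n]={}&-4i(p_2-p_3)(s_{12}+s_{23}+s_{31})\,\delta^{ba}\nonumber\\
&+i\Lambda^{ba}\big[(3y_1+y_2+y_3)s_{12}s_{13}+(y_1-y_3)s_{21}s_{23}+(y_1-y_2)s_{31}s_{32}\big].
\end{align}
The three products of signs add up to one, and $\int dt\,e^{-ipt}{\rm sgn}\,t=-2i/p$ as a principal value. With $\int$ the $D$-dimensional two-loop measure,
\begin{align}
C_c&=\frac12\int\frac{(p_2-p_3)^2}{\D_1\D_2\D_3}\Big[\hat\delta(q)+\frac{i\Lambda}q\Big],\\
C_d&=g^2\int\frac{\bm k_2\cdot\bm k_3}{\D_1\D_2\D_3}\Big\{2\hat\delta(p_3)-2\hat\delta(q)+\frac{i\Lambda}2\Big[\frac P{p_2p_3}+\frac P2\hat\delta(p_2)\hat\delta(p_3)+\frac4{p_3}-\frac4q\Big]\Big\}.
\end{align}

In (e) and (f), line 1 of the sunset scatters forward on the baryon. The tree amplitude is $[g^2k_1^2\hat\delta(p_1)+2i\Lambda(p_1+g^2k_1^2/p_1)]/(4F^2)$. Contracting $VV$ with $1$ and with $\Lambda$ gives $w_+$ and $\Lambda w_-$, where
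\begin{equation}
w_+=2\sum_iy_i^2+P^2,\qquad w_-=3y_1^2+2y_1(y_2+y_3)-2y_2y_3=2p_1^2-8p_1P+3P^2+2(p_2-p_3)^2 .
\end{equation}
Therefore $\Sigma=-\frac16\int w_+/(\D_1\D_2\D_3)$ and
\begin{equation}
C_e=-\frac\Lambda4\int\frac{ip_1w_-}{\D_1^2\D_2\D_3},\qquad C_f=-\frac{g^2}8\int\frac{k_1^2}{\D_1^2\D_2\D_3}\Big[\hat\delta(p_1)w_++\frac{2i\Lambda}{p_1}w_-\Big].
\end{equation}

Lines 2 and 3 form a bubble of momentum $Q=(q,\bm k)$. Let $J(Q^2)=\int1/(\D_2\D_3)$, $J(0)=-\frac12(d-1)\Delta$, $\bar J=J-J(0)$ and $\Pi=(J+4\bar J/Q^2)/d$. Tensor reduction gives
\begin{equation}
\int\frac{(p_2-p_3)^2}{\D_2\D_3}=2\Delta-k^2\Pi,\qquad\int\frac{4\,\bm k_2\cdot\bm k_3}{\D_2\D_3}=(k^2+Q^2)J+4\bar J-2d\Delta-k^2\Pi .\label{bub}
\end{equation}

\subsection{Isovector amplitude}\label{sec:m}

Finite constants go into $r$, so only the poles of $C^-$ are needed. We write $A\doteq a+b\ep$ for $A=(a+b\ep)\Delta^2+{\rm finite}$, and measure every term on the right of $\doteq$ in units of $\Delta^2$. The integrals $I_n$, $V_n$, $h_n$ and $\Sigma'$ are given in Appendix~\ref{app:A}. The diagrams are reduced as follows.

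In (a), the odd part of the second fraction becomes $(E_1-E_2)^2/(k_1^2k_2^2)$ after symmetrization. Both terms then factorize, and their odd parts are $4(\rho^2-\rho)\Delta^2$ and $2(\rho^2-\rho)\Delta^2$.

In (c) and (d) we have $\D_1=Q^2+2iq$ on shell. Hence $i/(q\D_1)$ can be replaced by $2/(Q^2\D_1)$ when it multiplies a function even in $q$, and Eq.~\eqref{bub} applies. In the $1/p_3$ term of (d), lines 1 and 2 form the bubble and $\bm k_2\to-\bm k_3/2$. In the terms of (d) proportional to $P$ we use
\begin{equation}
\bm k_2\cdot\bm k_3=\tfrac12(\D_1-\D_2-\D_3)+1+Pq-p_2p_3 ,
\end{equation}
whose four terms give $-h_2$, $h_3$, $-2I_7$ and $-I_1$.

In (e) we write $p_1/\D_1^2=-\frac12\partial_P\D_1^{-1}$ at fixed $p_{2,3}$. Symmetrization in the three lines gives $w_-\to w_+/3$ and $\partial_Pw_-\to-10P/3$.

The results are
\begin{align}
2C_a^-&\doteq\rho^2-\rho\doteq2+6\ep,\nonumber\\
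2C_b^-/g^2&\doteq I_6-h_1+2d\rho\doteq8+\tfrac{38}3\ep,\nonumber\\
2C_c^-&\doteq-2\rho-2I_3\doteq-\tfrac73-\tfrac{11}2\ep,\nonumber\\
2C_d^-/g^2&\doteq(2I_3-2I_1-2I_2-8V_2-2d\rho)-2I_8+(h_3-h_2-2I_7-I_1)\doteq-\tfrac16+\big(\tfrac{5\pi^2}3-\tfrac{53}4\big)\ep,\nonumber\\
2C_e^-&\doteq\Sigma'+\tfrac56I_1\doteq-2-\tfrac{19}{24}\ep,\nonumber\\
2C_f^-/g^2&\doteq3I_4+I_5+\tfrac32I_9+I_{10}\doteq-7+\tfrac{209}{72}\ep .
\end{align}
The tree graph adds $-2\Sigma'\doteq\frac32-\frac12\ep$ through Eq.~\eqref{Z}. The one-loop graph adds $3\rho$ through the residue and the replacement $F\to F_\pi$. The total coefficient is
\begin{equation}
\mathcal A_0+\ep\mathcal A_1=\frac{31+5g^2}6+\ep\Big[\frac{125}{24}+\Big(\frac{167}{72}+\frac{5\pi^2}3\Big)g^2\Big].
\end{equation}

For $\mathcal L^{(3)}$ we write $u_0=-\tau\cdot w$ and $\chi_-=-2im^2\tau\cdot\zeta$, where
\begin{equation}
w=\dot\pi+\dot\theta-\tfrac12[\pi^2\dot\theta-\pi(\pi\cdot\dot\theta)]+\dots,\qquad\zeta=\pi+\theta-\tfrac12[\theta^2\pi+\pi(\pi\cdot\theta)]+\dots
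\end{equation}
The vector field has already been counted in Eq.~\eqref{dL}. The terms that contribute are then $-2b_T\,\tau\cdot(w\times\dot w)-4b_6m^2\,\tau\cdot(\zeta\times w)$. They enter $2F^2T^-/Z$ through four graphs:
\begin{align}
&\text{tree:}\quad 8b_T+16b_6m^2, &&\text{contraction with }X\text{:}\quad16[b_T+b_6-\rho(b_T+2b_6)]\Delta',\nonumber\\
&\text{tadpole:}\quad-(16b_T+24b_6)\Delta', &&\text{axial loop around the tree:}\quad-dg^2\kappa\Delta'.
\end{align}
Collecting all terms with Eq.~\eqref{Z}, we find
\begin{equation}
2F_\pi^2T^-=1+\kappa+\frac{2l_4-\rho\Delta}{F_\pi^2}+(\mathcal A_0+\ep\mathcal A_1)\Delta'^2-\Big[4(1+\rho)\frac{l_4}{F^2}+(2\rho+dg^2)\kappa+16b_6\Big]\Delta'+{\rm const}.
\end{equation}
The poles of the LECs in the bracket produce $(\mathcal B_0+\ep\mathcal B_1)\lambda\Delta/F^4$, with $\mathcal B_0=-24-16\beta_6$ and $\mathcal B_1=-16$. The nonlocal pole $L/\ep$ must cancel~\cite{Wein}, which requires $\mathcal B_0=-4\mathcal A_0$. This gives $\beta_6=-\frac5{24}(1-g^2)$, in agreement with Eq.~\eqref{beta}. The remaining logarithms are $x^2[\mathcal A_0L^2-(2\mathcal A_1+\frac12\mathcal B_1)L]$ and those multiplying the renormalized LECs. This proves Eq.~\eqref{Tm}.

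\subsection{Isoscalar amplitude}

Here the finite parts are needed. We put $n=1/(64\pi^3)$, so that $\ep\Delta I\to n$. The integrals $\J_j$, $\J_*$ and $H$ are given in Appendix~\ref{app:B}, where we also show that $C_a^+=0$. By Eq.~\eqref{bub}, the $\hat\delta(q)$ terms of (c) and (d) add up to
\begin{equation}
-\frac23(1+2g^2)\int_3\frac{\bar J(k^2)}{k^2}=\frac{1+2g^2}{48\pi^2}.\label{resc}
\end{equation}
In the other terms the bubble has $Q^2=k^2-1$. Partial fractions give
\begin{align}
C_b^+/g^2&=\J_0-H,\qquad C_d^+\big|_{\hat\delta(p_3)}/g^2=\J_1-\J_0+J(0)I,\nonumber\\
C_f^+/g^2&=\frac18\int_3\frac{k^2(3J-8\Delta+4k^2\Pi)}{(k^2+1)^2}=\frac{\J_0+\J_*}6+\frac{13}{24}(\J_1-\J_2)+\Big(\frac{3d}{16}-\frac{d+2}{4d}\Big)J(0)I-\frac d2\Delta I .
\end{align}
Expanding the coefficients in $\ep$, we obtain
\begin{equation}
F^2C^+=\frac{1+2g^2}{48\pi^2}+g^2\Big[-\frac{223}{48}\Delta I+n\Big(\frac{535}{24}\EK-\frac{2387}{72}\EE+\frac{95}{18}\Big)\Big].\label{Cp}
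\end{equation}

It remains to find $\mathcal Q$. Let $s=\int d^dx\,\av{\xi^2}$ in the baryon state, with the vacuum value subtracted. At one loop the bulk vertex of Eq.~\eqref{dL} gives $\mathcal Q=-s/6$. The vertices of $\mathcal L^{(2)}$ give the tree term $2(c_2+c_3)-4c_1m^2$, the tadpole $(6c_1-4c_2-4c_3)\Delta'$, and $s=3[2(D-2)c_1-c_2-Dc_3]\Delta'$. These are the even orders of Eqs.~\eqref{Tp} and~\eqref{TO}.

For the odd orders, let $\mathcal E=3g^2I/(8F^2)$ be the one-loop mass shift. At this order the isospin-symmetric pion cloud is static, with $s=d\mathcal E$ and $\int d^dx\,\av{(\partial_\mu\xi)^2}=(d+2)\mathcal E$. There are four contributions to $\mathcal Q$.

(i) The change $m^2\to m^2(1-\theta^2/2)$ gives the sigma term $\sigma_B=m^2\partial m_B/\partial m^2$.

(ii) The leading $\dot\theta^2$ vertex gives $-\frac23s$, which is needed to two loops. Since $\pi^2=2(1-\sigma)-(1-\sigma)^2$ and $\av{\pi^4}=10\Delta'\av{\pi^2}$ at this order, $s=(2-5\Delta')F^2\int\av{1-\sigma}$. The Feynman-Hellmann theorem gives
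\begin{equation}
F^2m^2\int d^dx\,\av{1-\sigma}=\sigma_B-2\Big(\frac{d\,l_3}{F^2}+\frac{b_g}g\Big)\mathcal E .
\end{equation}

(iii) The vertices $2(l_1+\frac13l_2)\dot\theta^2(\partial_\mu\pi)^2$ and $l_3m^4(\theta\cdot\pi)^2$ give $[4(d+2)(l_1+\frac13l_2)+\frac23d\,l_3]\mathcal E/F^2$.

(iv) The operators $b_{11},\dots,b_{14}$ shift $g$ by $2b_A\dot\theta^2$ in $\mathcal E$ and give $-8b_A\mathcal E/g$.

We add these, use Eq.~\eqref{Z}, and insert $\sigma_B=d\mathcal E/2$ in the corrections:
\begin{equation}
\frac{ZF_\pi^2}{F^2}\mathcal Q_{\rm odd}=-\frac{\sigma_B}3+\mathcal E\Big\{\frac{4d}3\Delta'+\frac1{F^2}\Big[4(d+2)\Big(l_1+\frac{l_2}3\Big)+2d\,l_3-\frac d3l_4\Big]+\frac{8b_g}{3g}-\frac{8b_A}g\Big\}.\label{Q}
\end{equation}
For $\sigma_B$ we use the two-loop result of McGovern and Birse~\cite{MB}, confirmed in Ref.~\cite{Sch}. For a static source with spin and isospin $\frac12$, the part of the mass odd in $m_\pi$ is $m_{\rm odd}=-3f^2m_\pi^3/(32\pi)$, with no further term of order $m_\pi^5$. Equations~\eqref{f} and~\eqref{Z} then give
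\begin{equation}
\sigma_B=\frac32m_{\rm odd}\Big\{1+x\Big[\frac{L+1}2+2\hat l_3+\frac{4\hat b_g}{3g}-\frac43g^2(2L+3)\Big]\Big\}.\label{sig}
\end{equation}

In units of $\lambda\mathcal E/F^4$, the pole of $T^+$ from Eqs.~\eqref{Cp} and~\eqref{Q} is
\begin{equation}
-\frac{223}9+8+\frac{55}9+\frac{32}3g^2-\frac{8\beta_A}g .
\end{equation}
It vanishes for $\beta_A=-\frac43g(1-g^2)$, again in agreement with Eq.~\eqref{beta}. The $d$ dependence of the coefficients in Eq.~\eqref{Q} leaves the finite term $-\frac{29}{24}g^2n/F^6$ in $T^+$. Adding the finite parts of Eqs.~\eqref{Cp}, \eqref{Q} and~\eqref{sig} proves Eq.~\eqref{Tp}. In particular, the rational constant in $W_+$ is $\frac{16}3(\frac{95}{18}-\frac{29}{24})+\frac12=\frac{1199}{54}$.

\section{Numerical results and discussions}\label{sec:num}

\subsection{Size of the fifth order}

The two lattice points for $[\pi\Xi_{cc}]^{(3/2)}$~\cite{Yi} cannot fix the baryonic LECs, and we make no fit. We evaluate the known part of each order by setting $\kappa$, $\hat b_6$, $\hat b_A$, $\hat b_g$ and $r$ to zero at $\mu=770$~MeV. We take $g=0.59$~\cite{MZ}, $f=g/F_\pi$, $m_B=3.62$~GeV, and $F_\pi$ from Ref.~\cite{WG}. The values $\bar l_{1,2,3,4}=-0.4,\,4.3,\,2.9,\,4.4$~\cite{GL,CGL} correspond to $\hat l_{1,2,3,4}=-0.64,\,0.29,\,0.13,\,0.98$. The results are listed in Table~\ref{tab:num}. They show the size of the corrections and are not predictions of the full scattering lengths.

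\begin{table}[h]
\caption{Known parts of the odd orders of the $\pi\Xi_{cc}$ scattering lengths (in fm).}\label{tab:num}
\begin{ruledtabular}
\begin{tabular}{llccc}
&$(m_\pi,F_\pi)$ in MeV&$(139.6,\,92.2)$&$(208,\,94.2)$&$(304,\,97.9)$\\\hline
$a^-$&$\Op1$&0.1241&0.174&0.230\\
&$\Op3$&0.0195&0.049&0.108\\
&$\Op5$&0.0041&0.018&0.060\\\hline
$a^+$&$\Op3$&0.0030&0.009&0.023\\
&$\Op5$, first term&0.0047&0.030&0.153\\
&$\Op5$, $W_+$ term&$-0.0031$&$-0.016$&$-0.065$\\\hline
$a^{(3/2)}$&$\Op5$&$-0.0025$&$-0.004$&0.028\\
$a^{(1/2)}$&$\Op5$&0.0098&0.050&0.207
\end{tabular}
\end{ruledtabular}
\end{table}

At the physical point, the unknown LECs change the fifth order by
\begin{equation}
\delta a^-=2.6\times10^{-5}\,(r+17\hat\kappa+55\hat b_6)~{\rm fm},\qquad\delta a^+=2.9\times10^{-4}\,(4\hat b_A-\hat b_g)~{\rm fm}.
\end{equation}
The known shift of $a^{(1/2)}$ is $0.01$~fm. This is as large as the errors of the $\Op3$ values $0.36(1)$ and $0.27(2)$~fm of Ref.~\cite{MZ}, which do not include truncation. In $a^{(3/2)}$ the isoscalar and isovector terms partly cancel. At $304$~MeV the fifth order of $a^{(1/2)}$ is close to the third, so the perturbative series should not be trusted there in this channel.

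The first $\Op5$ term of $T^+$ involves no unknown LEC and survives at $g=0$. It comes from Eq.~\eqref{resc}, where the pion scatters once at the WT vertex and once on the isovector two-pion cloud of the baryon. Its size relative to the WT term is $\frac{32\pi^2}{3}(1+2g^2)x^2$, far above the naive estimate $x^2$.

\subsection{Discussion}

The calculation reproduces several independent results. The cancellation of the poles yields both $\beta_6$ and $\beta_A$, each with its dependence on $g$. These conditions involve all six diagrams. With $l_i^r=0$, Eq.~\eqref{K} and our values of $\Sigma$ and $\Sigma'$ give
\begin{equation}
\frac{m^2}{m_\pi^2}=1-\frac{xL}2+x^2\Big(-\frac58L^2+\frac{13}3L+\dots\Big),\qquad\frac F{F_\pi}=1+xL-x^2\Big(\frac14L^2+\frac{29}{12}L+\dots\Big).
\end{equation}
These are the known two-loop logarithms~\cite{BCEGS}, so they also test our treatment of the single poles. For the pure numbers in $W_\pm$ there is no published result to compare with.

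Our formulas are the leading term in the heavy quark expansion. Recoil and the $\Xi_{cc}^*$--$\Xi_{cc}$ splitting are known at $\Op3$~\cite{MZ,LQY} and can be added at that order. We have not calculated them at two loops. Since the splitting is comparable with $m_\pi$, it may noticeably change the $g$-dependent terms.

The derivation uses only that the source is static and has light spin and isospin $\frac12$. By HDA symmetry, Eqs.~\eqref{Tm}--\eqref{TO} hold with the same LECs for $\bar D^{(*)}_{(s)}$, $B^{(*)}_{(s)}$ and the doubly bottom baryons. With $g=g_A$ and the nucleon LECs, Eqs.~\eqref{Tm} and~\eqref{Tp} are also the two-loop $\pi N$ threshold amplitudes in the static limit.

\section{Conclusion}\label{sec:con}

We have extended the $\pi\Xi_{cc}^{(*)}$ and $\pi\Omega_{cc}^{(*)}$ scattering lengths to $\Op5$ in the heavy diquark limit, with all two-loop diagrams and the full dependence on the axial coupling. The isovector amplitude needs one new contact constant, and all its logarithms are determined. The isoscalar amplitude needs none, and its $m_\pi^5$ term is given in closed form. For the $\Omega_{cc}^{(*)}$ the third and fifth orders vanish.

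The known two-loop terms are a few percent of the leading order at the physical pion mass and grow quickly above it. They should be included when lattice results are extrapolated, especially in the attractive $I=\frac12$ channel.

\appendix

\section{Pole parts of the integrals}\label{app:A}

The standard vacuum integrals are
\begin{equation}
V_j=\int_Q\frac{J}{(Q^2)^j}=\frac{\Gamma(\frac D2-j)\,\Gamma(1+j-\frac D2)^2\,\Gamma(2+j-D)}{(4\pi)^D\,\Gamma(\frac D2)\,\Gamma(2+2j-D)},\qquad V_0\doteq1,\quad V_1\doteq-1-\ep,\quad V_2\doteq-\tfrac12+\tfrac32\ep .
\end{equation}
Suppose the angular average of a function $R(Q)$ behaves as $\sum_{j\ge0}r_j/(Q^2)^j$ at large $Q$. The function $\bar J$ is finite, vanishes at $Q^2=0$ and grows logarithmically. The integral of $\bar J\,[R-\sum_{j\le2}r_j/(Q^2)^j]$ therefore converges, and
\begin{equation}
\int_QJR\doteq J(0)\int_QR+r_0V_0+r_1V_1+r_2V_2,\qquad\int_Q\Pi R\doteq\frac1d\Big[\int_QJR+4r_1V_2\Big],\label{pole}
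\end{equation}
where the second formula assumes $r_0=0$.

We put $z=iq$, so that $\D\equiv\D_1=Q^2+2z$ and $i/p_1=1/(z-1)$. The angular averages are
\begin{equation}
\av{k^{2a}z^{2b}}=(-1)^b(Q^2)^{a+b}\,\frac{(d/2)_a\,(1/2)_b}{(D/2)_{a+b}},
\end{equation}
where $(c)_a=\Gamma(c+a)/\Gamma(c)$. For negative $b$ this implements the principal value. Expanding $R$ at large $Q$ gives Table~\ref{tab:int}. Its entries satisfy the exact relations $I_2=2I_1/3$ and $I_4=dI_1/3$, which follow from permutation symmetry and from scaling the three-momenta.

\begin{table}[h]
\caption{The input to Eq.~\eqref{pole} and the pole parts in units of $\Delta^2$. The function $R$ is the integrand without $J$ or $\Pi$, and $r_0=0$ in all cases.}\label{tab:int}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{llcccc}
&Integrand&$\int_QR/\Delta$&$r_1$&$r_2$&Pole part\\\hline
$I_1$&$J/\D$&$1$&$1$&$-\frac4D$&$-\frac32-\frac54\ep$\\
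$I_2$&$Jk^2/(Q^2\D)$&$\frac12$&$\frac dD$&$-\frac{4d}{D(D+2)}$&$-1-\frac56\ep$\\
$I_3$&$\Pi k^2/(Q^2\D)$&$\frac12$&$\frac dD$&$-\frac{4d}{D(D+2)}$&$-\frac56+\frac34\ep$\\
$I_4$&$Jk^2/\D^2$&$\frac d2$&$\frac dD$&$-\frac{12d}{D(D+2)}$&$-\frac32-\frac14\ep$\\
$I_5$&$Jzk^2/\D^2$&$\frac d2$&$\frac{4d}{D(D+2)}$&$-\frac{96d}{D(D+2)(D+4)}$&$-\frac54-\frac1{48}\ep$\\
$I_6$&$J/(z-1)$&$0$&$D-2$&$\frac13(D-2)(D-4)$&$-2+\frac23\ep$\\
$I_7$&$J/[(z-1)\D]$&$0$&$0$&$D-4$&$\ep$\\
$I_8$&$Jk^2/[(z-1)\D]$&$0$&$\frac{d(D-2)}D$&$\frac13\ep+\mathcal O(\ep^2)$&$-\frac32+\frac1{12}\ep$\\
$I_9$&$Jk^2/[(z-1)\D^2]$&$0$&$0$&$\frac{d(D-4)}D$&$\frac34\ep$\\
$I_{10}$&$\Pi k^4/[(z-1)\D^2]$&$0$&$\frac{d(d+2)(D-2)}{D(D+2)}$&$\frac{35}{24}\ep+\mathcal O(\ep^2)$&$-\frac54+\frac{367}{144}\ep$
\end{tabular}
\end{ruledtabular}
\end{table}

The sunset is needed off shell. It is $\Sigma=-\int_QJR$ with $R=[(P-2q)^2+P^2/6]/\D_1$. With $a_j=(1/2)_j/(D/2)_j$ and $v=P^2+1$,
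\begin{align}
&\int_QR=(\tfrac76P^2-4a_1)\Delta,\qquad r_0=4a_1,\qquad r_1=(16a_2-8a_1+\tfrac76)P^2-4a_1v,\nonumber\\
&r_2=(64a_3-32a_2+\tfrac{14}3a_1)P^4+(16a_1-48a_2-\tfrac76)vP^2+4a_1v^2 .
\end{align}
At $P^2=-1$ this gives $\Sigma\doteq-\frac{13}4-\frac{31}{12}\ep$ and $\Sigma'\doteq-\frac34+\frac14\ep$.

Three further integrals occur. With $E_{12}=E_1+E_2$, they are
\begin{equation}
h_1=\int_{k_1}\!\int_{k_2}\frac1{E_2^2(E_{12}^2-1)},\qquad h_2=\int_{k_1}\!\int_{k_2}\frac{E_{12}}{E_2(E_{12}^2-1)},\qquad h_3=\int\frac{(p_2p_3)^{-1}+\frac12\hat\delta(p_2)\hat\delta(p_3)}{\D_1\D_2\D_3}.
\end{equation}
In a logarithmically divergent two-loop integral without subdivergences, the integration over the overall scale gives $1/(4\ep)$. For example, $h_0=\int_{k_1}\int_{k_2}(E_1E_2E_{12}^2)^{-1}\doteq4\ep$.

The term of $I_6$ linear in the external energy is $\int_{k_1}\int_{k_2}E_{12}^{-2}=(D-2)V_1\doteq-2$. It scales as $(m_\pi^2)^{1-2\ep}$, and differentiating with respect to $m_\pi^2$ gives $-2(1-2\ep)\doteq-h_1-h_0$. Thus $h_1\doteq2-8\ep$.

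We expand $h_2$ in $1/E_{12}^2$ and symmetrize. The first term is the finite quantity $I^2/8$, the second is $h_0/2$, and the rest converges. Thus $h_2\doteq2\ep$.

The integral $h_3$ has no subdivergence. In position space at short distance, $1/\D_i$ becomes $1/[4\pi^2(t^2+\bm x^2)]$. Likewise $1/(p_i\D_i)$ becomes $i\alpha/(4\pi^2|\bm x|)$ with $\alpha=\arctan(t/|\bm x|)$, and $\hat\delta(p_i)/\D_i$ becomes $1/(4\pi|\bm x|)$. Hence
\begin{equation}
h_3=\frac1{16\pi^5}\frac1{4\ep}\int_{-\pi/2}^{\pi/2}d\alpha\,\Big(\frac{\pi^2}2-\alpha^2\Big)+{\rm finite}\doteq\frac{5\pi^2}3\ep .
\end{equation}

\section{Finite integrals}\label{app:B}

\emph{Diagram (a).} The first fraction in Eq.~\eqref{Ca} integrates to $2\Delta G+2\omega G^2$, whose even part vanishes by Eq.~\eqref{G}. The even part of the second is $-4\int_k(E^2/k^2)G(-E)$, where $G(-E)=-EG(1)+k\,{\rm arccosh}E/(4\pi^2)+\mathcal O(\ep)$. The term with $G(1)$ is scaleless. The rest has only power divergences and is proportional to the finite part of $\int_1^\infty E^2\,{\rm arccosh}E\,dE$. The primitive $\frac13E^3{\rm arccosh}E-\frac19(E^2+2)k$ vanishes at $E=1$ and has no constant term at infinity. Hence $C_a^+=0$.

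\emph{Integrals over the bubble.} We define
\begin{equation}
\J_j=\int_3\frac{\bar J(k^2-1)}{(k^2+1)^j},\qquad\J_*=\int_3\frac{\bar J(k^2-1)}{k^2-1}.
\end{equation}
They have only power divergences, so they equal their finite parts at $d=3$. We insert
\begin{equation}
\bar J(Q^2)=\frac1{16\pi^2}\int_4^\infty ds\,\beta\Big(\frac1{s+Q^2}-\frac1s\Big),\qquad\beta=\sqrt{1-4/s},
\end{equation}
and integrate over $\bm k$. For a static bubble this gives $\int_3\bar J(k^2)=-n\int\beta\sqrt s\,ds=0$ and $\int_3\bar J(k^2)/k^2=n\int\beta\,ds/\sqrt s=-2\pi n$. With $b=\sqrt{s-1}$, we also find
\begin{align}
\J_0&=-n\int\beta b\,ds=n\big(4\EK-\tfrac{20}3\EE\big),&\J_1&=n\int\beta\Big[\frac1{1+b}+\frac1s\Big]ds=n\big(\tfrac32\EK-4\EE-2\big),\nonumber\\
\J_*&=n\int\frac{\beta b}s\,ds=n(3\EK-8\EE),&\J_2&=\frac n2\int\beta\Big[\frac1{(1+b)^2}-\frac1s\Big]ds=\frac n2(1+2\EE-3\EK).
\end{align}
To obtain these values, let $y^2=s(s-1)(s-4)$, so that $\beta b=(s-1)(s-4)/y$, and use $1/(1+b)=(b-1)/(s-2)$. The terms without $b$ are elementary. They equal $\pi/2-2$ in the integral of $\J_1$ and $1$ in that of $\J_2$. For the others we write $\{\varphi\}=\int_4^\infty\varphi\,ds/y$. The substitution $s=4/t^2$ gives
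\begin{equation}
\{1\}=\EK,\qquad\{s\}=4\{s^{-1}\}=4(\EK-\EE),\qquad\{(s-2)^{-1}\}=\tfrac14(\pi-\EK).
\end{equation}
The last value uses the complete integral of the third kind with characteristic $k$, which equals $\frac12\EK+\pi/[4(1-k)]$. The total derivatives of $y$ and $y/(s-2)$ give $\{s^2\}=12\EK-\frac{40}3\EE$ and $\{(s-2)^{-1}+2(s-2)^{-2}\}=\EE-\frac12\EK$.

\emph{The integral $H$.} Integrating first over the three-momenta, we have
\begin{equation}
H\equiv\int_{k_1}\!\int_{k_2}\frac{2E_{12}}{E_2^2(E_{12}^2-1)}=I^2\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\nu}{2\pi i}\,\frac{[\nu(2-\nu)]^{1/2-\ep}\,[(1-\nu^2)^{1/2-\ep}-1]}{\nu^2}.
\end{equation}
We close the contour to the right. The term with $-1$ gives $-I\int_k(E+1)^{-2}=(d-1)\Delta I/(4-d)$. In the other term, the discontinuity for $\nu>2$ is proportional to $\sin2\pi\ep$ and multiplies an ultraviolet pole, which leaves $I^2/2=2\pi n$.

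The cut $1<\nu<2$ gives $-4n(\mu_0+2\mu_1-\mu_2-2\mu_{-1})$, where $\mu_j=\int_1^2\nu^jd\nu/\tilde y$ and $\tilde y^2=\nu(2-\nu)(\nu^2-1)$. The shift $\nu\to\nu+\frac12$ and Landen's transformation give $\mu_0=\EK$, $\mu_1=\frac12(\pi+\EK)$ and $\mu_2=2\EE+\frac12(\pi-\EK)$. The total derivative of $\tilde y/\nu$ gives $\mu_{-1}=\mu_2-\mu_1$. Altogether,
\begin{equation}
H=\frac{d-1}{4-d}\,\Delta I+n(24\EE-18\EK).
\end{equation}

\end{document}
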